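\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Mixed Bohr radii in Banach lattices]{Mixed Bohr radii and monomial convergence in Banach sequence lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach sequence lattice. We show that Bohr's inequality at an arbitrary point is governed by Parseval's identity, provided that in degree $m$ one uses only the sets $A$ of coordinates with $\|\one_A\|_{X^*}\le e^m$. This determines the mixed Bohr radius of $X$ with respect to every set, up to a factor of order $\sqrt{L(X)}$, and that factor is optimal. The parameter $L(X)$ is at most $\log\log n$ in large dimension $n$, and it is finite whenever $\ell_p\subset X$ for some $p>1$. When it is finite we obtain exact descriptions of the domains of monomial convergence. We give explicit formulas for $2$-convex lattices, for symmetric spaces, and for all Lorentz spaces $\ell_{r,s}$ with $1<r<\infty$.
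\end{abstract}
\maketitle

\section{Introduction}

Harald Bohr's work on the absolute convergence of Dirichlet series led him to two questions about power series. At which points does the expansion of a holomorphic function in infinitely many variables converge absolutely? At which points is the sum of the moduli of its terms bounded by the supremum of the function? In one variable the second question is answered by Bohr's inequality, with the radius $1/3$.

In several variables, let $X$ be a lattice norm on $\CC^n$ with closed unit ball $B_X$, and let $\mathcal S\subset\CC^n$ be bounded. The \emph{mixed Bohr radius} $K(B_X,\mathcal S)$ is the largest $r\ge0$ such that
\[
\sup_{z\in r\mathcal S}\sum_\alpha|a_\alpha z^\alpha|\le\sup_{w\in B_X}|f(w)|
\]
for every entire $f=\sum_\alpha a_\alpha z^\alpha$. After the first estimates in \cite{BK,Boas} and the link with unconditionality found in \cite{DGM}, the order of $K(B_{\ell_p^n},B_{\ell_p^n})$ was determined in \cite{DFOOS,DF}. Galicer, Mansilla and Muro then treated two different exponents.

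\begin{theorem}[\cite{GMM}]\label{known}
For $1\le p\le\infty$ and $1<q\le\infty$,
\[
K(B_{\ell_p^n},B_{\ell_q^n})\sim
\begin{cases}
1&\text{if }p\ge2\text{ and }\frac1q\ge\frac12+\frac1p,\\
\sqrt{\log n}\;n^{\frac1q-\frac12-\frac1p}&\text{if }p\ge2\text{ and }\frac1q<\frac12+\frac1p,\\
(\log n)^{1-\frac1p}\,n^{\frac1q-1}&\text{if }p\le2.
\end{cases}
\]
\end{theorem}

The radius $K(B_X,B_X)$ was studied for further lattices in \cite{DGMMM}. For Lorentz spaces, including the critical line $r=2<s$, its order is given in \cite{DGMa}.

Bohr's first question was posed for general sequence spaces by Defant, Maestre and Prengel \cite{DMP}. For a family $\mathcal F$ of holomorphic functions, $\dom\mathcal F$ is the set of points at which the monomial expansions of all members of $\mathcal F$ converge absolutely. After the estimates of \cite{BDFMS,BDS}, exact descriptions were found for the entire functions of bounded type on $\ell_r$, $1<r\le2$ \cite{GMMS}, and on Lorentz spaces $\ell_{r,s}$ in a range of parameters with $r>2$ \cite{Lor}. Wang \cite{Wang} treated all holomorphic functions on Reinhardt domains of $\ell_p$ and $c_0$. These results rely on the particular form of the norm.

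Our aim is one criterion, valid at every point of every lattice, that answers both questions. Let $X$ be a Banach sequence lattice, of finite or infinite dimension, with $\|e_i\|=1$. For a sequence $z$ put
\[
\beta_m(z)=\sup\Big(\sum_{|\alpha|=m}|a_\alpha z^\alpha|\Big)^{1/m},\qquad \beta(z)=\sup_{m\ge1}\beta_m(z).
\]
The first supremum runs over the $m$-homogeneous polynomials $P=\sum a_\alpha w^\alpha$ in finitely many variables with $\|P\|:=\sup_{B_X}|P|\le1$. Both questions reduce to the computation of $\beta$ (Lemmas \ref{radius} and \ref{conv}). The difficulty is that the condition $\|P\|\le1$ depends on the arguments of the coefficients.

Define $\Gamma_m(z)$ in the same way as $\beta_m(z)$, but with the condition $\|P\|\le1$ replaced by
\begin{equation}\label{adm}
\sum_{|\alpha|=m}|a_\alpha|^2|w^\alpha|^2\le1\qquad(w\in B_X).
\end{equation}
Only the moduli of the coefficients appear here. For a finite set $A$ let
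\[
D(A)=\|\one_A\|_{X^*}=\sup_{w\in B_X}\sum_{i\in A}|w_i|,
\]
and put
\[
\Gamma(z)=\sup\{\Gamma_m(z\one_A):\ m\ge1,\ D(A)\le e^m\}.
\]
Finally, let $L(X)\in[1,\infty]$ be the least $L\ge1$ such that $\log|A|\le(eD(A))^L$ for all finite nonempty $A$. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $X$ and every sequence $z$, we have $\beta(z)\le C\,\Gamma(z)$ and, if $L(X)<\infty$,
\[
\Gamma(z)\le C\sqrt{L(X)}\,\beta(z).
\]
Consequently, if $X$ has finite dimension and $\Gamma(\mathcal S)=\sup_{z\in\mathcal S}\Gamma(z)$, then
\[
\frac{1}{3C\,\Gamma(\mathcal S)}\le K(B_X,\mathcal S)\le\frac{C\sqrt{L(X)}}{\Gamma(\mathcal S)}.
\]
The factor $\sqrt{L(X)}$ cannot be replaced by $o(\sqrt{L(X)})$.
\end{theorem}

In dimension $n\ge3$ one has $L(X)\le\max\{1,\log\log n\}$. Thus the theorem determines the mixed Bohr radius of every bounded convex complete Reinhardt domain up to a factor of order $\sqrt{\log\log n}$. In infinite dimension, $L(X)$ is finite exactly when $D(A)\ge c(\log|A|)^\varepsilon$ for some $c,\varepsilon>0$. This holds with much room to spare if $\ell_p\subset X$ for some $p>1$.

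\begin{corollary}\label{domain}
Let $L(X)<\infty$. For the space $H_b(X)$ of entire functions of bounded type,
\[
\dom H_b(X)=\{z:\Gamma(z)<\infty\}.
\]
If the finitely supported sequences are dense in $X$, then for every Reinhardt domain $\mathcal R\subset X$,
\[
\dom H(\mathcal R)=\{z\in\mathcal R:\ \lim_N\Gamma(z\one_{(N,\infty)})=0\}.
\]
\end{corollary}

For the usual classes of lattices the criterion becomes explicit. We write $z^*$ for the decreasing rearrangement of $|z|$, and $\varphi(N)=\|\one_{[1,N]}\|_X$. We also put $\|u\|_{X\cdot\ell_2}=\inf\{\|w\|_X\|y\|_2:u=wy\}$ and
\[
\kappa(E_1,\dots,E_m)=\sup_{w\in B_X}\prod_{j=1}^m\|w\one_{E_j}\|_2^{1/m}.
\]

\begin{theorem}\label{explicit}
\textup{(I)} If $X$ is $2$-convex with constant one, then
\[
\beta(z)\sim\|z\|_X+\sup_{A}\frac{\|z\one_A\|_{X\cdot\ell_2}}{\sqrt{\log(e|A|)}}.
\]
\textup{(II)} If $X$ is symmetric and $\ell_p\subset X$ for some $p>1$, then
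\[
\beta(z)\sim\|z\|_X+\sup\frac{\prod_{j=1}^m\|z\one_{E_j}\|_1^{1/m}}{\kappa(E_1,\dots,E_m)},
\]
where the supremum runs over all $m$ and all disjoint nonempty sets $E_1,\dots,E_m$ with $|E_j|\le e^m$.

\textup{(III)} If $X$ is as in \textup{(II)} and is also $2$-concave, then
\[
\beta(z)\sim\|z\|_X+\sup_m\frac{\varphi(m)}m\sum_{i\le e^m}z_i^*.
\]
The constants are absolute in \textup{(I)}, and depend only on $X$ in \textup{(II)} and \textup{(III)}.
\end{theorem}

\begin{corollary}\label{lorentz}
Let $X=\ell_{r,s}$ with $1<r<\infty$ and $1\le s\le\infty$. If $r\le2$, then
\[
\beta(z)\sim\sup_N\frac{\sum_{i\le N}z_i^*}{(\log eN)^{\theta}},\qquad
\theta=\begin{cases}1-1/s&\text{if }r=2<s,\\ 1-1/r&\text{otherwise.}\end{cases}
\]
If $r>2$ and $\frac1q=\frac12+\frac1s$, then
\[
\beta(z)\sim\sup_m\frac1{\sqrt m}\Big(\sum_{0\le k<m}\big(2^{k(\frac12+\frac1r)}z^*_{2^k}\big)^q\Big)^{1/q}.
\]
\end{corollary}

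Taking the supremum over $z\in B_{\ell_q^n}$ in (I) and in the first part of Corollary \ref{lorentz} gives back Theorem \ref{known} for $p>1$. The target ball can now be arbitrary. For instance, if $r\le2$ and $Y$ is any symmetric space, with fundamental function $\varphi_Y$, then
\[
K(B_{\ell_{r,s}^n},B_{Y_n})\sim\min_{N\le n}\frac{\varphi_Y(N)(\log eN)^\theta}{N}.
\]
The descriptions in \cite{GMMS,Lor} are also special cases.

Two limitations should be stated. We do not obtain sharp numerical constants. When $L(X)=\infty$ we have only the inequality $\beta\le C\Gamma$; this happens for $\ell_1$ and for the spaces close to $\ell_1$ constructed in \cite{DK,Wang}.

Upper bounds for the radius come from random polynomials, as in \cite{Boas,DGM}. We estimate their norms by Maurey's empirical method \cite{Pis}, which makes the number of variables enter only through its logarithm. For the lower bounds we remove one variable from each monomial and apply a Khinchine inequality, an idea used in \cite{DFOOS,BDFMS,BDS,Wang}. The new step is to decide which variable to remove when the coordinates have no natural order. We do this by a variational choice of sets of coordinates. Parseval estimates on random tori, averaged over types of monomials, were used for Lorentz spaces in \cite{DGMa}, and a similar device appears in our proof of (II).

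Section \ref{prel} contains the reductions to $\beta$ and the basic properties of $\Gamma_m$. The upper and lower bounds for the radius in Theorem \ref{main} are proved in Sections \ref{upper} and \ref{lower}. Section \ref{formulas} derives the explicit formulas.

\section{Preliminaries}\label{prel}

A Banach sequence lattice is a Banach space $X$ of complex sequences such that $|x|\le|y|$ and $y\in X$ imply $x\in X$ and $\|x\|\le\|y\|$. We always assume $\|e_i\|=1$, so that $\|w\|_\infty\le\|w\|_X$. A Reinhardt domain is a nonempty open set $\mathcal R\subset X$ that contains $x$ whenever $|x|\le|y|$ for some $y\in\mathcal R$. Products of sequences are taken coordinatewise.

For an arbitrary sequence $z$, the symbol $\|z\|_X$ means the supremum of the norms of its finite sections. Each of $\beta_m(z)$, $\Gamma_m(z)$ and $\Gamma(z)$ is positively homogeneous and increasing in $|z|$, and equals the supremum of its values on the finite sections of $z$. In proving estimates we may therefore assume that $z\ge0$ has finite support. We then write $z(A)=\sum_{i\in A}z_i$.

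Note that $\beta_1(z)=\|z\|_X$, and that $D$ is increasing and subadditive with $D(\emptyset)=0$. We call a finitely supported family $(a_\alpha)_{|\alpha|=m}$ \emph{admissible} if it is nonnegative and satisfies \eqref{adm}.

The letters $C,c$ denote positive constants whose values may change. They are absolute, except in Sections \ref{symm} and \ref{lor}. We write $a\sim b$ when $cb\le a\le Cb$.

We use two classical results. Wiener's inequality says that if $f=a_0+\sum_{m\ge1}P_m$ is bounded by $1$ on $B_X$, then $\|P_m\|\le1-|a_0|^2$ (see \cite{BK,GMM}). The second is the Khinchine inequality of \cite{Bay}: every $d$-homogeneous polynomial $Q$ on $\CC^n$ satisfies
\begin{equation}\label{khin}
\|Q\|_{L_2(\mathbb T^n)}\le2^{d/2}\|Q\|_{L_1(\mathbb T^n)}.
\end{equation}

The next two lemmas are pointwise forms of known principles; compare \cite{DGM,GMM} and \cite{DMP,Wang}.

\begin{lemma}\label{radius}
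If $X$ has finite dimension and $b=\sup_{z\in\mathcal S}\beta(z)$, then $\frac1{3b}\le K(B_X,\mathcal S)\le\frac1b$.
\end{lemma}

\begin{proof}
Testing on homogeneous polynomials gives the upper bound. If $|f|\le1$ on $B_X$ and $z\in\frac1{3b}\mathcal S$, Wiener's inequality gives
\[
\sum_\alpha|a_\alpha z^\alpha|\le|a_0|+(1-|a_0|^2)\sum_{m\ge1}3^{-m}\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{conv}
We have $\dom H_b(X)=\{z:\beta(z)<\infty\}$. If the finitely supported sequences are dense in $X$, then
\[
\dom H(\mathcal R)=\{z\in\mathcal R:\beta(z\one_{(N,\infty)})\to0\}.
\]
\end{lemma}

\begin{proof}
The Taylor polynomials of $f\in H_b(X)$ satisfy $\|P_m\|^{1/m}\to0$, so $\beta(z)<\infty$ implies convergence at $z$. If $\beta_m(z)=\infty$ for some $m$, the uniform boundedness principle gives a continuous $m$-homogeneous polynomial whose expansion diverges at $z$. In the remaining case $\beta_{m_k}(z)\to\infty$ along some increasing sequence of degrees. Choose $m_k$-homogeneous $P_k$ with $\|P_k\|^{1/m_k}\to0$ and $\sum|a_\alpha(P_k)z^\alpha|\ge1$. Then $\sum_kP_k\in H_b(X)$, and its expansion diverges at $z$.

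For the second assertion let $z\in\mathcal R$ with $\beta(z\one_{(N,\infty)})\to0$, and let $f\in H(\mathcal R)$. Choose $t>1$ with $tz\in\mathcal R$. The set $\mathcal K=\{w:|w|\le t|z|\}$ is compact, so $f$ is bounded by some $M$ on $\mathcal K+\varepsilon B_X\subset\mathcal R$ for some $\varepsilon>0$. Fix $N$ with $\beta(z\one_{(N,\infty)})\le\varepsilon/2$. Consider the terms of the expansion at $z$ with multi-index $\gamma$ in the first $N$ variables and degree $m$ in the others. By the Cauchy estimates their moduli add up to at most $Mt^{-|\gamma|}2^{-m}$. This is summable in $\gamma$ and $m$.

Conversely, suppose that $\beta(z\one_{(N,\infty)})>\delta>0$ for all $N$. Then there are homogeneous polynomials $Q_k$ of degrees $d_k\ge1$, in successive disjoint finite blocks of variables, with
\[
\|Q_k\|\le1,\qquad\sum|a_\alpha(Q_k)z^\alpha|\ge\delta^{d_k}.
\]
Multiplying consecutive ones together, we may assume $d_k\ge k$. The tails of every $x\in X$ tend to zero, so $\sum_k\delta^{-d_k}Q_k$ converges uniformly near every point. It defines an entire function whose expansion diverges at $z$.
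\end{proof}

By these lemmas, Corollary \ref{domain} and the estimates for $K(B_X,\mathcal S)$ follow from the comparison of $\beta$ with $\Gamma$. The following lemma lets us raise the degree.

\begin{lemma}\label{raise}
For all $m,r\in\NN$ we have $\Gamma_m(z)\le\sqrt r\,\Gamma_{rm}(z)$. Hence
\begin{equation}\label{cut}
\Gamma_m(z\one_A)\le\sqrt{2M/m}\;\Gamma(z)\qquad\text{if }M\ge m\text{ and }D(A)\le e^M.
\end{equation}
\end{lemma}

\begin{proof}
Let $(a_\alpha)$ be admissible and write $(\sum a_\alpha w^\alpha)^r=\sum b_\gamma w^\gamma$. A multi-index of length $rm$ is an ordered sum of $r$ multi-indices in at most $r^{rm}$ ways. By the Cauchy--Schwarz inequality,
\[
\sum b_\gamma^2|w^\gamma|^2\le r^{rm}\Big(\sum a_\alpha^2|w^\alpha|^2\Big)^r.
\]
So $(r^{-rm/2}b_\gamma)$ is admissible, which proves the first assertion. For the second take $r=\lceil M/m\rceil$.
\end{proof}

\section{Upper bounds}\label{upper}

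We show that an admissible family can be given signs so that the resulting polynomial is small on $B_X$. A net of the whole ball would cost a factor $\sqrt{|A|}$, which is too much.

\begin{lemma}\label{signs}
Let $(a_\alpha)_{|\alpha|=m}$ be admissible and involve only the variables in a finite nonempty set $A$. There are signs $\varepsilon_\alpha=\pm1$ such that
\[
\Big\|\sum\varepsilon_\alpha a_\alpha w^\alpha\Big\|\le C\,2^mm^{3/2}D(A)\sqrt{\log(e|A|)}.
\]
\end{lemma}

\begin{proof}
Put $t=D(A)$, $k=\lceil4t^2m^2\rceil$ and $\eta=4t/k\le1/(tm^2)$. Let $w\in B_X$ be supported in $A$, so that $\|w\|_1\le t$. For $i\in A$ and $\omega^4=1$, let the random vector $\xi$ equal $2t\omega e_i$ with probability $(\operatorname{Re}\bar\omega w_i)_+/(2t)$, and let $\xi=0$ otherwise. Then $\EE\xi=w$ and $\EE|\xi_i|^2\le4t|w_i|$. The average $u$ of $k$ independent copies of $\xi$ satisfies
\[
\EE u=w,\qquad\EE|u|^2\le|w|^2+\eta|w|\quad\text{coordinatewise}.
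\]
It takes its values in a set $\mathcal N$ that does not depend on $w$, with $|\mathcal N|\le(5|A|)^k$.

Let $p_\alpha$ be the symmetric $m$-linear form of the monomial $w^\alpha$. By Hoeffding's inequality and a union bound over $\mathcal N^m$, there are signs such that
\[
\Big|\sum\varepsilon_\alpha a_\alpha p_\alpha(\mathbf u)\Big|\le C\sqrt{km\log(5|A|)}\Big(\sum a_\alpha^2|p_\alpha(\mathbf u)|^2\Big)^{1/2}\qquad(\mathbf u\in\mathcal N^m).
\]
Take $\mathbf u=(u^1,\dots,u^m)$ with independent copies of $u$. Then $\EE p_\alpha(\mathbf u)=w^\alpha$. Since $p_\alpha$ is an average of products of coordinates, we also have $|p_\alpha(\mathbf u)|^2\le p_\alpha(|u^1|^2,\dots,|u^m|^2)$. With $Q(x)=\sum a_\alpha^2x^\alpha$ it follows that
\[
\Big|\sum\varepsilon_\alpha a_\alpha w^\alpha\Big|\le Ctm^{3/2}\sqrt{\log(e|A|)}\;Q(|w|^2+\eta|w|)^{1/2}.
\]

It remains to bound the last factor. Let $\check Q$ be the symmetric form of $Q$, which has nonnegative coefficients. For $1\le j\le m$ and indices $i_1,\dots,i_j$, the vector $v=\frac12|w|+\frac1{2j}\sum_le_{i_l}$ lies in $B_X$, and $v^2\ge\frac14|w|^2+\frac1{4j^2}\sum_le_{i_l}$. Therefore
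\[
1\ge Q(v^2)\ge4^{-m}j^{-2j}\frac{m!}{(m-j)!}\,\check Q(|w|^2,\dots,|w|^2,e_{i_1},\dots,e_{i_j}).
\]
Expanding by the binomial formula and using $\|w\|_1\le t$, we get
\[
Q(|w|^2+\eta|w|)\le1+4^m\sum_{j=1}^m\frac{(\eta tj^2)^j}{j!}\le e\,4^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of $\Gamma\le C\sqrt{L(X)}\,\beta$ in Theorem \ref{main}]
Let $D(A)\le e^m$, and put $r=\lceil L(X)\rceil$ and $M=rm$. Then $\log|A|\le e^{(m+1)r}\le e^{2M}$. In degree $M$ the bound of Lemma \ref{signs} is thus at most $C^M$, so $\Gamma_M(z\one_A)\le C\beta_M(z)$. By Lemma \ref{raise}, $\Gamma_m(z\one_A)\le C\sqrt r\,\beta(z)$.
\end{proof}

\section{Lower bounds}\label{lower}

In the first two subsections $z\ge0$ has finite support and $\Gamma(z)=1$. We shall prove that $\beta(z)\le C$.

\subsection{Choosing the coordinates}

Outside a set with controlled $D(A)$, the vector $z$ is small in $X$.

\begin{lemma}\label{tail}
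For every $u\ge0$ there is a set $A_u\subset\supp z$ with
\[
D(A_u)\le27e^{6u},\qquad\|z-z\one_{A_u}\|_X\le11e^{-u}.
\]
Moreover, $\|z\|_X\le38$.
\end{lemma}

\begin{proof}
Let $A$ be finite and nonempty. Since $\sum_{i\in A}|w_i|^2\le D(A)$ on $B_X$, the family $D(A)^{-1/2}\one_A$ is admissible in degree one. By \eqref{cut},
\begin{equation}\label{mass}
z(A)\le\sqrt{2D(A)\log(eD(A))}\le3D(A)^{2/3}.
\end{equation}

Put $\tau=e^{-2u}$, and let $A_u$ maximize $z(A)-\tau D(A)$ among the subsets of $\supp z$. Comparison with the empty set gives $\tau D(A_u)\le3D(A_u)^{2/3}$, that is, $D(A_u)\le27\tau^{-3}$. Comparison with $A_u\cup B$, together with the subadditivity of $D$, gives
\begin{equation}\label{outside}
z(B)\le\tau D(B)\qquad(B\subset\supp z\setminus A_u).
\end{equation}

By duality there is $\sigma\ge0$, supported in $\supp z\setminus A_u$, such that $\sum\sigma_i|w_i|\le\|w\|_X$ for all $w$ and $\sum\sigma_iz_i=\|z-z\one_{A_u}\|_X$. Then $\sigma\le1$, and $B_s=\{i:\sigma_i>s\}$ satisfies $D(B_s)\le1/s$. The geometric mean of \eqref{mass} and \eqref{outside} gives $z(B_s)\le\sqrt{3\tau}\,s^{-5/6}$. Hence
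\[
\|z-z\one_{A_u}\|_X=\int_0^1z(B_s)\,ds\le6\sqrt{3\tau}\le11e^{-u}.
\]
Finally, $\|z\|_X\le z(A_0)+11\le38$ by \eqref{mass}.
\end{proof}

\subsection{Removing one variable}

A monomial that meets a set $B$ gains the factor $\|z\one_B\|_X$ over the Parseval estimate.

\begin{lemma}\label{peel}
Let $P=\sum a_\alpha w^\alpha$ be $m$-homogeneous, with $m\ge2$ and $\|P\|\le1$, and let $B\subset A$ be finite sets. Then
\[
\sum_{\substack{\supp\alpha\subset A\\ \supp\alpha\cap B\ne\emptyset}}|a_\alpha|z^\alpha\le em\,2^{m/2}\,\|z\one_B\|_X\,\Gamma_{m-1}(z\one_A)^{m-1}.
\]
\end{lemma}

\begin{proof}
For $|\gamma|=m-1$ put $b_\gamma=\sum_{j\in B}z_j|a_{\gamma+e_j}|$. The left side is at most $\sum_\gamma b_\gamma(z\one_A)^\gamma$.

Cauchy's estimate on the circle of radius $1/m$ gives $|\sum_jy_j\partial_jP(x)|\le em$ for $x,y\in B_X$. Choosing the arguments of the $y_j$, we obtain
\[
\sum_{j\in B}z_j|\partial_jP(x)|\le em\|z\one_B\|_X\qquad(x\in B_X).
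\]
The coefficient of $w^\gamma$ in $\partial_jP$ is $(\gamma_j+1)a_{\gamma+e_j}$. So for $w\in B_X$, Minkowski's inequality and \eqref{khin} give
\begin{align*}
\Big(\sum b_\gamma^2|w^\gamma|^2\Big)^{1/2}
&\le\sum_{j\in B}z_j\Big(\int|\partial_jP(\zeta w)|^2\,d\zeta\Big)^{1/2}\\
&\le2^{m/2}\int\sum_{j\in B}z_j|\partial_jP(\zeta w)|\,d\zeta\le em\,2^{m/2}\|z\one_B\|_X,
\end{align*}
where $\zeta$ runs over the torus with normalized measure. The lemma now follows from the definition of $\Gamma_{m-1}$.
\end{proof}

\begin{proof}[Proof of $\beta\le C\,\Gamma$ in Theorem \ref{main}]
We already know that $\beta_1(z)\le38$. Let $m\ge2$, and let $P$ be $m$-homogeneous with $\|P\|\le1$. With the sets of Lemma \ref{tail}, put
\[
G_{-1}=\emptyset,\qquad G_k=A_0\cup A_m\cup\dots\cup A_{km}\quad(k\ge0).
\]
These sets increase, and they eventually equal $\supp z$. For every $k\ge0$,
\[
\|z\one_{G_k\setminus G_{k-1}}\|_X\le11e^{-(k-1)m},\qquad D(G_k)\le e^{6km+5}\le e^{12(k+1)(m-1)}.
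\]
By \eqref{cut}, $\Gamma_{m-1}(z\one_{G_k})\le\sqrt{24(k+1)}$.

Assign each $\alpha$ with $z^\alpha\ne0$ to the first $k$ for which $\supp\alpha\subset G_k$. Then $\supp\alpha$ meets $G_k\setminus G_{k-1}$, and Lemma \ref{peel} gives
\[
\sum|a_\alpha|z^\alpha\le C^m\sum_{k\ge0}\big(e^{-k}\sqrt{k+1}\big)^m\le C^m\sum_{k\ge0}e^{-k/2}.
\]
Thus $\beta_m(z)\le C$ for all $m$.
\end{proof}

\subsection{The factor $\sqrt{L(X)}$ is needed}

When there are very many coordinates, no choice of signs prevents the coefficients from lining up on a large box. The proof below uses the counting argument behind Erd\H os's theorem on complete multipartite hypergraphs \cite{Erd}. It establishes the last assertion of Theorem \ref{main}.

\begin{proposition}
Let $k$ be a large integer and $n=\lceil\exp(e^k)\rceil$. Give $X=\CC^n$ the norm $\max\{\|w\|_\infty,\|w\|_1/k\}$, and let $z=(k/n,\dots,k/n)$. Then
\[
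L(X)\le\frac{Ck}{\log k},\qquad\Gamma(z)\ge c\sqrt{\frac k{\log k}},\qquad\beta(z)\le C.
\]
\end{proposition}

\begin{proof}
Here $D(A)=\min\{|A|,k\}$, which gives the first estimate. The constant family $k^{-1/2}$ is admissible in degree one, so $\Gamma_1(z)\ge\sqrt k$. The second estimate then follows from \eqref{cut}. Now let $P$ be $m$-homogeneous with $\|P\|\le1$.

Suppose first that $m\ge k$. If $\alpha$ has support $S$ with $|S|=j$, then $v=\frac12(\frac km\one_S+z)$ lies in $B_X$. Hence $|a_\alpha|z^\alpha\le z^\alpha/v^\alpha\le2^m(m/n)^j$. At most $2^mn^j/j!$ multi-indices have a support of size $j$, so $\sum|a_\alpha|z^\alpha\le(4e)^m$.

Suppose next that $m<k$. Let $T$ be the symmetric form of $P$, and write $T(\mathbf i)=T(e_{i_1},\dots,e_{i_m})$. By polarization $|T(\mathbf i)|\le m^m/m!\le e^m$. If $\mu$ is the mean of $|T(\mathbf i)|$ over $\{1,\dots,n\}^m$, then $\sum|a_\alpha|z^\alpha=k^m\mu$. It suffices to show that $\mu\le8(2e/k)^m$.

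Assume the contrary. For some $\omega$ with $\omega^4=1$, the mean of $(\operatorname{Re}\omega T)_+$ is at least $\mu/4$. So the set $G=\{\mathbf i:\operatorname{Re}\omega T(\mathbf i)>\mu/8\}$ has density at least $\mu/(8e^m)\ge k^{-k}$.

Put $s=\lfloor k/m\rfloor$, so that $s\ge k/(2m)$ and $s^m\le e^{k/e}$. Draw $m$ lists $B_1,\dots,B_m$, each of $s$ independent uniform indices. Jensen's inequality, applied once in each of the $m$ positions, shows that $B_1\times\dots\times B_m\subset G$ with probability at least $(k^{-k})^{s^m}$. For large $k$ this exceeds $k^2/n$, which bounds the probability of a repeated index. So there are disjoint sets $B_j$ of size $s$ whose product lies in $G$.

For $\zeta\in\mathbb T^m$ the vector $\sum_j\zeta_j\one_{B_j}$ belongs to $B_X$. Extracting the coefficient of $\zeta_1\cdots\zeta_m$ in $P(\sum_j\zeta_j\one_{B_j})$, we get
\[
1\ge m!\,|T(\one_{B_1},\dots,\one_{B_m})|\ge m!\,s^m\mu/8\ge(k/2e)^m\mu/8>1,
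\]
a contradiction.
\end{proof}

\section{Explicit formulas}\label{formulas}

In all the cases of this section $L(X)$ is finite, so $\beta\sim\Gamma$. Again $z\ge0$ has finite support. We estimate $\Gamma_m$ from above as follows. If $V\ge0$ is a random vector in $B_X$, $\mathcal J$ is a set of multi-indices and $(a_\alpha)$ is admissible, then by the Cauchy--Schwarz inequality
\begin{equation}\label{cs}
\sum_{\alpha\in\mathcal J}a_\alpha z^\alpha\le\Big(\sum_{\alpha\in\mathcal J}\frac{z^{2\alpha}}{\EE V^{2\alpha}}\Big)^{1/2}.
\end{equation}
Terms with $z^\alpha=0$ are omitted.

\subsection{The $2$-convex case}

\begin{proof}[Proof of Theorem \ref{explicit} \textup{(I)}]
By $2$-convexity, the set $\mathcal C=\{|w|^2:w\in B_X\}$ is convex and $\sqrt{|A|}\le D(A)\le|A|$. In particular $L(X)=1$. Let $R$ be the right side of (I).

Let $A\subset\supp z$. Among the vectors of $\mathcal C$ supported in $A$, let $x$ minimize $\sum_{i\in A}z_i^2/x_i$. The minimum is $b^2$, where $b=\|z\one_A\|_{X\cdot\ell_2}$. The first order condition at $x$ says that
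\[
\sum_{i\in A}z_i^2|w_i|^2/x_i^2\le b^2\qquad(w\in B_X).
\]
So $(z_i/(bx_i))_{i\in A}$ is admissible, and $\Gamma_1(z\one_A)\ge b$. By \eqref{cut}, $b\le\sqrt{2\log(e|A|)}\,\Gamma(z)$. Since also $\|z\|_X\le\beta(z)$, we get $R\le C\beta(z)$.

Conversely, let $D(A)\le e^m$, so that $|A|\le e^{2m}$. Write $z\one_A=wy$ with $0\le w\in B_X$ and $\|y\|_2\le2\sqrt m\,R$. Put $V=\frac12(w+z/R)\in B_X$. The vector $y'=z\one_A/V$ satisfies $\|y'\|_\infty\le2R$ and $\|y'\|_2\le4\sqrt m\,R$. By \eqref{cs},
\[
\Gamma_m(z\one_A)^{2m}\le\sum_{|\alpha|=m}y'^{\,2\alpha}\le(8R^2)^m\prod_i\Big(1-\frac{y_i'^{\,2}}{8R^2}\Big)^{-1}\le(8e^4R^2)^m.\qedhere
\]
\end{proof}

\subsection{The symmetric case}\label{symm}

From now on constants may depend on $X$, and $z$ is decreasing. For symmetric $X$ we have $D(A)=|A|/\varphi(|A|)$, and $\ell_p\subset X$ gives $D(A)\ge c|A|^{1-1/p}$. By Lemma \ref{raise}, it follows that
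\begin{equation}\label{initial}
\beta(z)\sim\Gamma(z)\sim\sup_m\Gamma_m(z\one_{[1,2^m)}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{explicit} \textup{(II)}]
Let $R$ be the right side of (II). Given $E_1,\dots,E_m$, assign the coefficient $\kappa(E_1,\dots,E_m)^{-m}$ to each monomial with one variable in every $E_j$. This family is admissible, and $D(\bigcup E_j)\le e^{2m}$. So \eqref{cut} gives $R\le C\beta(z)$.

For the converse, fix $m$ and an admissible family in the variables $i<2^m$. Put
\[
H=[1,4m],\qquad I_k=(2^{k+1}m,2^{k+2}m],\qquad b_k=z_{2^{k+1}m}.
\]
Then $z\le b_k$ on $I_k$ and $z\ge b_k$ on $I_{k-1}$. Only the $k$ with $2^{k+1}m<2^m$ will occur. For a multi-index $\alpha$ let $S=\supp\alpha\setminus H$, and call the sequence $\mu_k=|S\cap I_k|$, $k\ge1$, its \emph{type}. There are at most $4^m$ types. Fix one, and let $j=\sum\mu_k$.

Suppose that $j\ge1$. Put $r=\lceil m/j\rceil$ and $M=rj$, so that $m\le M<2m$ and $r^j\le e^m$. For each $k$ with $\mu_k>0$ we have $|I_{k-1}|\ge2m>r\mu_k$. So we can choose $r\mu_k$ disjoint subsets $E$ of $I_{k-1}$, of a common size $n_k\ge|I_k|/(4r\mu_k)$. These $M$ sets have size at most $e^M$. By the definition of $R$, there is $0\le w\in B_X$, supported in their union, with
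\[
\prod_E\|w\one_E\|_2\ge R^{-M}\prod_k(b_kn_k)^{r\mu_k}.
\]
Merge the sets in $I_{k-1}$, $r$ at a time, into $\mu_k$ sets $F$. Since $\|w\one_F\|_2\ge\prod_{E\subset F}\|w\one_E\|_2^{1/r}$, we have
\[
\prod_F\|w\one_F\|_2\ge R^{-j}\prod_k(b_kn_k)^{\mu_k}.
\]

Now move the coordinates of $w$ from $I_{k-1}$ into $I_k$ by a uniformly random injection, independently for each $k$. By symmetry, the resulting vector $W$ lies in $B_X$. The number of subsets of $\bigcup_{k\ge1}I_k$ of the given type is
\[
N=\prod_k\binom{|I_k|}{\mu_k}\le\prod_k(4ern_k)^{\mu_k}.
\]
Write $W_S=\prod_{i\in S}W_i$, and similarly $z_S$. The expectation $\EE W_S^2$ is the same for all these sets $S$, and $\sum_SW_S^2\ge\prod_F\|w\one_F\|_2^2$. Hence
\[
\sum_S\frac{z_S^2}{\EE W_S^2}\le\frac{N^2\prod_kb_k^{2\mu_k}}{\prod_F\|w\one_F\|_2^2}\le(4erR)^{2j}\le C^mR^{2j}.
\]
If $j=0$, take $W=0$; the final bound then holds trivially.

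Put $V=\frac12(W+z/R)\in B_X$. Each $\alpha$ of the given type is $\one_S+\gamma$, where $|\gamma|=m-j$ and $\supp\gamma\subset H\cup S$. For each $S$ there are at most $2^{6m}$ such $\gamma$. Moreover $V^\alpha\ge2^{-m}W_S(z/R)^\gamma$. By \eqref{cs}, the type contributes at most $(CR)^m$ to $\sum a_\alpha z^\alpha$. Summing over the types and using \eqref{initial}, we obtain $\beta(z)\le CR$.
\end{proof}

We record two consequences of (II). Taking one coordinate in each $E_j$ shows that $\kappa(E_1,\dots,E_m)\ge1/\varphi(m)$. By the inequality of arithmetic and geometric means, and since $me^m\le e^{2m}$,
\begin{equation}\label{genup}
\beta(z)\le C\Big(\|z\|_X+\sup_m\frac{\varphi(m)}m\sum_{i\le e^m}z_i\Big).
\end{equation}

Next, let $\kappa_m$ be the supremum of $\kappa(E_1,\dots,E_m)$ over the families allowed in (II). Take for $E_j$ the residue classes modulo $m$ in $[1,e^m]$. Then $z(E_j)\ge\frac1m\sum_{m<i\le e^m}z_i$. We also have $\sum_{i\le m}z_i\le m\|z\|_X/\varphi(m)\le m\kappa_m\|z\|_X$. Therefore
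\begin{equation}\label{genlow}
\frac1{m\kappa_m}\sum_{i\le e^m}z_i\le C\beta(z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{explicit} \textup{(III)}]
By \eqref{genup} and \eqref{genlow}, it suffices to show that $\kappa_m\le C/\varphi(m)$. Let $w\in B_X$ and $u_j=\|w\one_{E_j}\|_2$; we may assume that all $u_j>0$. Choose $i_j\in E_j$ at random with probability $|w_{i_j}|^2/u_j^2$, and put $x=\sum u_je_{i_j}$. Then $\EE x^2\le|w|^2$, and by symmetry $\|x\|_X$ is constant. By $2$-concavity this constant is at most $C$. Hence $\prod u_j^{1/m}\le\frac1m\sum u_j\le C/\varphi(m)$.
\end{proof}

\subsection{Lorentz spaces}\label{lor}

We give $\ell_{r,s}$ a symmetric norm equivalent to $\|(2^{k/r}w^*_{2^k})_{k\ge0}\|_s$. Thus $\varphi(m)\sim m^{1/r}$.

\begin{proof}[Proof of Corollary \ref{lorentz} for $r\le2$]
Let $R$ be the asserted expression. Since $z_i\le R(\log ei)^\theta/i$, we have $\|z\|_X\le CR$.

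By \eqref{genlow}, the inequality $R\le C\beta(z)$ follows from $\kappa_m\le Cm^{\theta-1}$. To prove the latter, let $w\in B_X$ and arrange the numbers $u_j=\|w\one_{E_j}\|_2$ in decreasing order. If $r<2$, at least half of the first $j$ sets avoid the $\lfloor j/2\rfloor$ largest coordinates of $w$. So $ju_j^2\le C\sum_{i>j/2}i^{-2/r}$, which gives $u_j\le Cj^{-1/r}$ and $\kappa_m\le Cm^{-1/r}$. If $r=2$, H\"older's inequality over at most $Cm$ dyadic levels gives $\sum u_j^2\le Cm^{(1-2/s)_+}$. Again $\kappa_m\le Cm^{\theta-1}$.

If $\theta=1-1/r$, then $\beta(z)\le CR$ by \eqref{genup}. It remains to treat $r=2<s$. Put $\gamma=\frac12-\frac1s>0$. The quantity $\|w\|_X^2$ is equivalent to the norm of $\tau^2\,\#\{i:|w_i|>\tau\}$ in $L_{s/2}(d\tau/\tau)$. By Minkowski's inequality, $\|\sum w^j\|_X^2\le C\sum\|w^j\|_X^2$ for disjointly supported vectors $w^j$.

Let $l_j=\log(e|E_j|)$. Place on $E_j$ the vector $(i^{-1/2})_{i\le|E_j|}$, scaled to have norm $m^{-1/2}$ in $X$. Its $\ell_2$ norm is then at least $cm^{-1/2}l_j^\gamma$. Consequently
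\[
\frac{\prod z(E_j)^{1/m}}{\kappa(E_1,\dots,E_m)}\le\frac C{\sqrt m}\sum_jz(E_j)\,l_j^{-\gamma}.
\]
The sets with $2^a\le l_j<2^{a+1}$ carry a total mass of at most $CR(2^a+\log m)^{\gamma+1/2}$. Summing over the $a\ge0$ with $2^a\le m+1$, we bound the right side by $CR$. Now apply (II).
\end{proof}

\begin{proof}[Proof of Corollary \ref{lorentz} for $r>2$]
Put $\zeta_k=2^{k(\frac12+\frac1r)}z_{2^k}$, and let $R$ be the asserted expression.

For the upper estimate we use \eqref{initial}. Consider the monomials of degree $m$ that have degree $m_k$ in the block $J_k=[2^k,2^{k+1})$, for $0\le k<m$. There are at most $4^m$ choices of $(m_k)$, and for each of them at most $e^m\prod(1+2^k/m_k)^{m_k}$ monomials. Here and below, products run over the $k$ with $m_k>0$. The vector $\sum_k(m_k/m)^{1/s}2^{-k/r}\one_{J_k}$ has norm at most $C$. By \eqref{cs} and the weighted inequality of the means, these monomials contribute at most
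\[
C^m\prod_k\Big(\zeta_k'\,(m/m_k)^{1/q}\Big)^{m_k}\le C^m\Big(\sum_{k<m}\zeta_k'^{\,q}\Big)^{m/q},
\]
where $\zeta_k'=\zeta_k(2^{-k/2}+m^{-1/2})$. Since $\zeta_k\le R\sqrt{k+1}$, this is at most $(CR)^m$.

For the lower estimate fix $m$. We have $\zeta_k\le C2^{k/2}\|z\|_X$, so the indices with $2^k<8m$ contribute at most $C\sqrt m\,\|z\|_X$ to the $\ell_q$ sum. Let $Z$ be the $\ell_q$ sum of $\zeta_k$ over the remaining $k<m$; we may assume $Z>0$. For these $k$ put $m_k=\lfloor4m(\zeta_k/Z)^q\rfloor$. Then $M=\sum m_k$ lies in $[3m,4m]$.

Choose $m_k$ disjoint sets $E$ in $J_k'=(2^{k-1},2^k]$, each of size at least $2^{k-2}/m_k$. For $w\in B_X$ put $t_k=2^{-k(\frac12-\frac1r)}\|w\one_{J_k'}\|_2$. Since $r>2$, Hardy's inequality gives $\|(t_k)\|_s\le C$. By the inequality of the means,
\[
\prod_E\|w\one_E\|_2\le C^M\prod_k\Big(2^{k(\frac12-\frac1r)}m_k^{-1/2}(m_k/M)^{1/s}\Big)^{m_k}.
\]
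Each $E\subset J_k'$ has $z(E)\ge2^{k-2}z_{2^k}/m_k$. So (II) yields
\[
\beta(z)\ge\frac c{\sqrt M}\prod_k\Big(\zeta_k(M/m_k)^{1/q}\Big)^{m_k/M}\ge\frac{cZ}{\sqrt m}.
\]
Together with $\|z\|_X\le\beta(z)$, this gives $R\le C\beta(z)$.
\end{proof}

\end{document}
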